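# A short proof that Kähler metrics need not be joined by a smooth geodesic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kähler forms in a fixed class on a compact complex manifold make up an infinite dimensional Riemannian manifold. Lempert and Vivas proved that two of its points need not be joined by a smooth geodesic. We give a short proof of their theorem. The obstruction is the sub-mean value inequality on a single disc, a piece of a parabola, and the endpoint that violates it is given by a formula.

## 1. Introduction

Fix a connected compact Kähler manifold $(X,\omega_0)$ of dimension $m\ge 1$. Write $\mathcal H_0$ for the set of Kähler forms in the class of $\omega_0$, and

$$
\mathcal H=\{v\in C^\infty(X,\mathbb R):\ \omega_0+i\partial\bar\partial v>0\}
$$

for the set of their potentials. Mabuchi [M], and later Semmes [S] and Donaldson [D1], gave these spaces Riemannian metrics. By [M], the map $v\mapsto\omega_0+i\partial\bar\partial v$ is the first component of an isometry of $\mathcal H$ onto $\mathcal H_0\times\mathbb R$. Donaldson asked if smooth geodesics with prescribed endpoints always exist, and Lempert and Vivas [LV] showed that they do not. Our purpose is to give a simple proof of their theorem.

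**Theorem 1.1.** *Assume that $(X,\omega_0)$ has a holomorphic isometry $h$ such that $h^2=\mathrm{id}_X$ and some fixed point of $h$ is isolated. Then some $\omega_1\in\mathcal H_0$ is not joined to $\omega_0$ by any smooth geodesic.*

Flat complex tori, with $h(z)=-z$, satisfy the assumption.

The theorem is really about a Monge–Ampère equation. Put $S=\{s\in\mathbb C:0<\operatorname{Im}s<1\}$, and let $\omega$ denote $\omega_0$ pulled back to $\overline S\times X$. Semmes [S] showed that a smooth curve $[0,1]\ni t\mapsto v_t\in\mathcal H$ is a geodesic exactly when $u(s,x)=v_{\operatorname{Im}s}(x)$ satisfies

$$
(\omega+i\partial\bar\partial u)^{m+1}=0. \tag{1.1}
$$

The form in (1.1) is positive on each $\{s\}\times X$, so its rank is then $m$. A smooth geodesic from $0$ to $v$ therefore yields a smooth real solution of

$$
\begin{aligned}
&\operatorname{rk}(\omega+i\partial\bar\partial u)\equiv m\quad\text{on }\overline S\times X,\\
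&u(s+\sigma,x)=u(s,x)\quad\text{for }\sigma\in\mathbb R,\\
&u(0,x)=0,\qquad u(i,x)=v(x).
\end{aligned}\tag{1.2}
$$

By the product decomposition of $\mathcal H$, a smooth geodesic from $\omega_0$ to $\omega_0+i\partial\bar\partial v$ lifts to one from $0$ to $v$. So Theorem 1.1 is a consequence of the next statement.

**Theorem 1.2.** *Under the assumptions of Theorem 1.1 there is a $v\in\mathcal H$ with $h^*v=v$ such that no real $u\in C^2(\overline S\times X)$ solves (1.2).*

With $C^3$ in place of $C^2$ this is [LV, Theorem 1.2]. The proof there linearizes the Monge–Ampère foliation along a leaf and analyzes the eigenvalues of the resulting system.

The simplest earlier proof that we know, and the one closest to ours, is by Darvas and Lempert [DL]. They obtain more: they assume only that $u$ and $\partial\bar\partial u$ are continuous, that $\omega+i\partial\bar\partial u\ge0$, and that (1.1) holds in place of the rank condition. In place of the foliation they use the subharmonicity of a local potential of $\omega+i\partial\bar\partial u$ on graphs of holomorphic functions over $S$. The Poisson formula for the strip, a family of test functions, and the asymptotics of three integrals lead to a sharp inequality for the Hessian of $v$ at the fixed point. A lemma on potentials with prescribed Hessian, [LV, Lemma 3.3], adapted from [D2], then supplies a $v$ that violates it.

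From these papers we take the use of the symmetry, which goes back to Bedford and Fornæss [BF], and from [DL] the idea of restricting $u$ to a holomorphic curve. The simplification comes from the standard bound $u(s,x)\le(\operatorname{Im}s)\,v(x)$. Since this bound holds everywhere, the boundary of the curve need not lie over $\partial S$, where $u$ is prescribed. We may then take a piece of a parabola, branched over $S$, and apply the ordinary sub-mean value inequality on the unit disc. This removes the potential theory on the strip, the test functions and the asymptotics. The resulting condition involves only values of $v$, and an explicit function violates it, so the lemma on Hessians is not needed either.

Darvas [Da] later found pairs of potentials not joined by a smooth geodesic on every compact Kähler manifold, by combining the foliation, Morse theory and the inequality of [DL]. Xiao and Yao [XY] recently used envelopes and harmonic measure to construct weak geodesics that degenerate on an open set. In the positive direction, weak solutions of (1.1) with the boundary values in (1.2) always exist and are $C^{1,1}$, see [C, CTW].

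Sections 2 and 3 prove Theorem 1.2, using only calculus and the sub-mean value inequality. Section 4 records a by-product of the proof.

## 2. The solution at the fixed point

The facts in this section are known, compare [LV, Propositions 2.2, 2.3] and [DL, Proposition 3.1]. We include their short proofs. Let $x_0$ be an isolated fixed point of $h$, and write $t=\operatorname{Im}s$.

**Proposition 2.1.** *There are holomorphic coordinates $z=(z_1,\dots,z_m)$ centered at $x_0$, whose range contains the ball $B=\{|z|\le1\}$, such that on $B$*

$$
h(z)=-z\qquad\text{and}\qquad \omega_0\le i\partial\bar\partial|z|^2 .
$$

*Proof.* If $dh(x_0)$ fixed a nonzero vector, the isometry $h$ would fix every point of the geodesic of $X$ tangent to that vector. As $x_0$ is isolated, the involution $dh(x_0)$ must be $-\mathrm{id}$. Given any holomorphic chart $w$ centered at $x_0$, the map $z=w-w\circ h$ is therefore again a chart near $x_0$, and $z\circ h=-z$. Multiplying $z$ by a large constant gives the remaining properties. ∎

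We use these coordinates to regard $B$ as a subset of $X$, with $x_0=0$.

**Proposition 2.2.** *Let $v\in\mathcal H$ be $h$-invariant, and let $u\in C^2(\overline S\times X)$ be a real solution of (1.2). Then*

(a) *$\omega+i\partial\bar\partial u\ge0$, and $u(s,x)\le t\,v(x)$;*

(b) *$u(s,h(x))=u(s,x)$;*

(c) *$u(s,x_0)=t\,v(x_0)$.*

*Proof.* (a) The form $\omega+i\partial\bar\partial u$ restricts to $\omega_0$ on $\{0\}\times X$, so there its $m$ nonzero eigenvalues are positive. A continuous Hermitian form of constant rank on a connected manifold has constant signature. Hence $\omega+i\partial\bar\partial u\ge0$ everywhere. In particular $u_{tt}=4u_{s\bar s}\ge0$, and convexity in $t$ gives $u\le tv$.

(b) This is the usual maximum principle, cf. [D1, Lemma 6]. The function $\tilde u(s,x)=u(s,h(x))$ also solves (1.2), so (a) applies to it. For $0<\varepsilon<1$ let

$$
\psi=(1-\varepsilon)\tilde u+\varepsilon t^2-u .
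$$

This is a continuous function of $(t,x)\in[0,1]\times X$, so it attains its maximum. At a maximum point with $0<t<1$ we would have $i\partial\bar\partial\psi\le0$, that is,

$$
\omega+i\partial\bar\partial u\ \ge\ (1-\varepsilon)(\omega+i\partial\bar\partial\tilde u)+\varepsilon(\omega+i\partial\bar\partial t^2)\ >\ 0,
$$

contrary to the rank condition. So the maximum is attained at $t=0$, where $\psi=0$, or at $t=1$, where $\psi=\varepsilon(1-v)$. Letting $\varepsilon\to0$ we get $\tilde u\le u$. Replacing $x$ by $h(x)$ gives the opposite inequality.

(c) By (b), $u_s$ is an even function of $z$, so $u_{s\bar z_j}(s,0)=0$ for all $j$. The matrix of $\omega+i\partial\bar\partial u$ at $(s,0)$ is thus block diagonal, with the $1\times1$ block $u_{s\bar s}(s,0)$ and an $m\times m$ block $G(s)$. Since its rank is $m$, exactly one of $u_{s\bar s}(s,0)$ and $\det G(s)$ is nonzero. This splits $\overline S$ into two disjoint relatively open sets. As $\det G(0)\ne0$ and $\overline S$ is connected, $u_{s\bar s}(s,0)\equiv0$. Hence $u(s,0)$ is an affine function of $t$, and (c) follows from the boundary conditions. ∎

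## 3. The proof of Theorem 1.2

The obstruction is the following inequality.

**Lemma 3.1.** *If $v\in\mathcal H$ is $h$-invariant and (1.2) has a real solution $u\in C^2(\overline S\times X)$, then for $0<r\le1$*

$$
v(0)\ \le\ 2r^2+\frac1\pi\int_0^{2\pi}v(re^{i\theta},0,\dots,0)\cos^2\theta\,d\theta. \tag{3.1}
$$

*Proof.* By Propositions 2.1 and 2.2(a), the function $|z|^2+u$ is plurisubharmonic in the interior of $\overline S\times B$. Restrict it to the parabola

$$
s=\frac i2(1+\zeta^2),\qquad z=(r\zeta,0,\dots,0),\qquad |\zeta|\le1 .
$$

Here $t=(1+\operatorname{Re}\zeta^2)/2$ lies in $[0,1]$, and in $(0,1)$ when $|\zeta|<1$. So the restriction $\varphi(\zeta)$ is continuous on the closed unit disc and subharmonic inside. We have $t=1/2$ at $\zeta=0$, and $t=\cos^2\theta$ at $\zeta=e^{i\theta}$. Parts (c) and (a) of Proposition 2.2 therefore give

$$
\varphi(0)=\tfrac12v(0),\qquad \varphi(e^{i\theta})\le r^2+v(re^{i\theta},0,\dots,0)\cos^2\theta .
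$$

Now (3.1) follows from $\varphi(0)\le\frac1{2\pi}\int_0^{2\pi}\varphi(e^{i\theta})\,d\theta$. ∎

To violate (3.1) we smooth out $\operatorname{Re}(z_1^2)\log|z|^2$, the classical example of a function with bounded Laplacian and unbounded Hessian. Fix a smooth even real function $\chi$, compactly supported in $\{|z|<1\}$ and equal to $1$ near $\{|z|\le1/2\}$. For $0<r\le1/2$ put

$$
v_r=\chi(z)\operatorname{Re}(z_1^2)\log(|z|^2+r^2)\quad\text{on }B,\qquad v_r=0\quad\text{on }X\setminus B .
$$

Each $v_r$ is smooth on $X$ and $h$-invariant.

**Lemma 3.2.** *Both $v_r$ and $\partial\bar\partial v_r$ are bounded on $X$, uniformly in $r$.*

*Proof.* On the compact set $1/2\le|z|\le1$, $0\le r\le1/2$ the formula for $v_r$ is smooth in $(z,r)$, so only $|z|\le1/2$ needs attention. There $v_r=pL$, where $p=\operatorname{Re}z_1^2$, $L=\log\rho$ and $\rho=|z|^2+r^2\le 1/2$. Thus $|v_r|\le\rho|\log\rho|\le1$. Moreover

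$$
|p|\le|z|^2,\qquad |p_{z_j}|\le|z|,\qquad |L_{z_j}|\le|z|/\rho,\qquad |L_{z_j\bar z_k}|\le2/\rho .
$$

Since $p$ is pluriharmonic,

$$
|(v_r)_{z_j\bar z_k}|=|p_{z_j}L_{\bar z_k}+p_{\bar z_k}L_{z_j}+pL_{z_j\bar z_k}|\le4|z|^2/\rho\le4 .\qquad∎
$$

*Proof of Theorem 1.2.* By Lemma 3.2 we can fix $\delta>0$ so that $\delta v_r\in\mathcal H$ for all $r\in(0,1/2]$. The potential $v=\delta v_r$ is $h$-invariant and satisfies

$$
v(0)=0,\qquad v(re^{i\theta},0,\dots,0)=\delta r^2\log(2r^2)\cos2\theta .
$$

As $\int_0^{2\pi}\cos2\theta\cos^2\theta\,d\theta=\pi/2$, inequality (3.1), with this same $r$, reads

$$
0\le2r^2+\frac\delta2\,r^2\log(2r^2).
$$

This is false when $2r^2<e^{-4/\delta}$. For such $r$, Lemma 3.1 shows that (1.2) has no real $C^2$ solution. ∎

## 4. The abundance of counterexamples

Letting $r\to0$ in (3.1) and rotating $z_1$ gives $|v_{z_1z_1}(0)|\le2\big(2+v_{z_1\bar z_1}(0)\big)$. The sharp estimate [DL, Lemma 3.2] gives this without the leading factor $2$, and shows that the counterexamples include a set that is $C^2$-open among invariant potentials. Although (3.1) loses the sharp constant, it contains no derivatives, and so it yields openness in a weaker topology.

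**Theorem 4.1.** *Let $X,\omega_0,h$ be as in Theorem 1.1, and give $\mathcal H^h=\{v\in\mathcal H:h^*v=v\}$ the topology of uniform convergence. For all $v$ in a dense open subset of $\mathcal H^h$, problem (1.2) has no real $C^2$ solution.*

*Proof.* The set of $v\in\mathcal H^h$ that violate (3.1) for some $r$ is open, and by Lemma 3.1 it suffices to show that it is dense. Let $v\in\mathcal H^h$. By Lemma 3.2, if $\delta>0$ is small, then for all $r\in(0,1/2]$ the function $v+\delta v_r$ lies in $\mathcal H^h$, within $C\delta$ of $v$, where $C$ is independent of $r$ and $\delta$. Since $v$ is even, $v(z)=v(0)+O(|z|^2)$. So for $v+\delta v_r$ the right side of (3.1) minus the left side equals

$$
O(r^2)+\frac\delta2\,r^2\log(2r^2),
$$

which is negative for small $r$. ∎
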